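# Central quotients of biautomatic groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Mosher's theorem that a biautomatic group remains biautomatic when a central subgroup is factored out. The proof inserts and deletes loops in a word acceptor and applies the pigeonhole principle. It uses no structure theory for automatic structures on abelian groups.

---

A group is biautomatic if it has a regular language of normal forms whose paths move only a bounded distance under multiplication by a generator on either side. Word hyperbolic groups and braid groups are examples. The property passes to direct products [E] and to centralizers of finite sets [GS]. The subject of this paper is a further closure property, discovered by Mosher [M]:

**Theorem A (Mosher).** *For every biautomatic group $G$ and every central subgroup $C$ of $G$, the quotient $G/C$ is biautomatic.*

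Among the consequences drawn in [M] is the answer to a question of Gersten and Short. We recall the deduction.

**Theorem B (Mosher).** *If $G\times H$ is biautomatic, then so is $G$.*

*Proof.* Write $\mathcal ZH$ for the center of $H$. The subgroup $G\times\mathcal ZH$ is the centralizer of a finite generating set of $H$, so it is biautomatic [GS, corollary 4.4]. Apply theorem A to its central subgroup $\mathcal ZH$. ⋄

Mosher's proof of theorem A is the only earlier one known to us. The later results of Neumann and Reeves [NR] and of Bridson and Reeves [BR] take his work as input. He reduces to an infinite cyclic subgroup $\langle z\rangle$ and studies the loops in a word acceptor that represent central elements. After proving disjointness, linear independence and uniqueness statements about these loops, he selects the words into which loops totalling a positive power of $z$ can be inserted, but from which no such collection can be removed. To show that the selected words reach a given coset $g\langle z\rangle$, he passes to a biautomatic structure on the center of the centralizer of $g$, and uses the Neumann–Shapiro triangulation of its sphere at infinity [NS].

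From [M] we keep the reduction, the central loops, the idea behind the selection, and the pigeonhole argument of his step 3, which is the core of our *Transfer lemma*. There are two changes.

First, we record only the monoid generated by the central loops that a word meets. No classification of the loops is then needed, and the Simplicity lemma, Independence lemma and Uniqueness corollary of [M] drop out.

Second, the *Transfer lemma* shows that once a coset is reached, so are its neighbors. It therefore suffices to reach a single coset, which we do by comparing the normal forms of two powers of $z$. This replaces the triangulation, the Visual lemma of [M], and the auxiliary structures on subgroups.

The only result about automatic groups that our proof of theorem A assumes is the existence of unique normal forms.

## Proof of theorem A

As in [M], the theorem comes down to a statement about one central element.

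**Theorem C.** *If $z$ is a central element of infinite order in a biautomatic group $G$, then $G/\langle z^m\rangle$ is biautomatic for some $m\ge1$.*

*Proof of theorem A.* A quotient of a biautomatic group by a finite normal subgroup is biautomatic, as we check in the next section. Since $\langle z\rangle/\langle z^m\rangle$ is finite, this fact and theorem C prove theorem A whenever $C$ is cyclic.

The center $\mathcal ZG$ is finitely generated. This is due to Gersten and Short [GS], and it is also immediate from the *Deletion lemma* below. Hence any $C\le\mathcal ZG$ is finitely generated, and we may factor out its generators in succession. ⋄

It remains to prove theorem C.

## Review of biautomatic groups

Let $\mathcal A$ be a finite alphabet representing a generating set of $G$ closed under inversion. We write $|g|$ for word length and $d(g,h)=|g^{-1}h|$ for the word metric. A word $w\in\mathcal A^*$ represents an element $\overline w\in G$. Its prefix of length $t$ is $w(t)$, with the convention that $w(t)=w$ when $t$ exceeds the length of $w$. The element represented by this prefix is $\overline w(t)$.

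A language is *regular* if a finite state automaton accepts it. Nondeterministic automata accept the same languages as deterministic ones, and the difference of two regular languages is regular.

A *biautomatic structure* on $G$ is a regular language $L\subset\mathcal A^*$ that maps onto $G$ and has the *two-way fellow traveller property*. This means that there is a constant $K$ such that, if $v,w\in L$ and $\overline w=a\overline v b$ with $|a|,|b|\le1$, then

$$d\bigl(a\overline v(t),\overline w(t)\bigr)\le K\qquad\text{for all }t\ge0.\tag{1}$$

If we drop the restriction on $b$, then multiplying by one generator at a time gives

$$d\bigl(a\overline v(t),\overline w(t)\bigr)\le K\max(1,|b|)\qquad\text{for all }t\ge0.\tag{2}$$

In particular, $L$ is also a biautomatic structure on $G/E$ for any finite normal subgroup $E$. Indeed, an equation $\overline w=a\overline vb$ in $G/E$ lifts to $\overline w=a\overline vbe$ with $e\in E$. Then (2) gives a uniform bound in $G$, and projection does not increase distances.

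By [E, theorem 2.5.1], $L$ has a regular sublanguage that maps bijectively onto $G$. This sublanguage inherits (1). All the structures we use or construct are finite-to-one, and for such languages the definition above agrees with the original one in [E]; see [A, theorem 6].

From now on, fix a biautomatic structure $L$ that maps bijectively onto $G$, and let $w_g\in L$ be the word representing $g$. Let $M$ be a deterministic automaton accepting $L$, with $|M|$ states. Let $U$ be the ball of radius $K$ about $1\in G$. Fix $z\in\mathcal ZG$ of infinite order.

## A biautomatic structure for $G/\langle z^m\rangle$

A word *visits* a state $s$ of $M$ if one of its prefixes leads from the start state to $s$. A *central loop* at $s$ is a word, possibly empty, that leads from $s$ to $s$ and represents an element of $\mathcal ZG$. If $\gamma$ is such a loop, inserting it into $w_g$ at a visit to $s$ gives an accepted word representing $g\overline\gamma$. By uniqueness, this word is $w_{g\overline\gamma}$.

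Let $S(g)$ be the submonoid of $\mathcal ZG$ generated by the elements $\overline\gamma$, where $\gamma$ ranges over all central loops at states visited by $w_g$. Put

$$P=\{\,g\in G \mid z^k\in S(g)\text{ for some }k\ge1\,\}.$$

Since $S(g)$ depends only on the set of states that $w_g$ visits, only finitely many such monoids occur. Taking a common multiple of exponents, we find $m\ge1$ such that $y=z^m$ lies in $S(g)$ for every $g\in P$. Define

$$Z=\langle y\rangle,\qquad T=P\setminus Py.$$

For $X\subset G$ write $L_X=\{w_g\mid g\in X\}$. We will show that $L_T$ is a biautomatic structure on $G/Z$.

For example, take $G=\mathbf Z^2$ with normal forms $x_1^ix_2^j$ and their minimal automaton, and let $y=z=x_1x_2$. Then $P$ is the quadrant $i,j\ge1$, and $T$ is its boundary $\min(i,j)=1$.

**Insertion Lemma.** *If $g\in P$, then $gy\in P$ and $w_{gy}$ is longer than $w_g$. Moreover, there are central loops $\gamma_1,\dots,\gamma_r$ with $y=\overline\gamma_1\cdots\overline\gamma_r$ such that, for every $n\ge1$, each $\gamma_i^n$ is a subword of $w_{gy^n}$.*

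*Proof.* Since $y\in S(g)$, we can write $y=\overline\gamma_1\cdots\overline\gamma_r$, where $\gamma_i$ is a central loop at a state $s_i$ visited by $w_g$. For each $i$, choose a visit of $w_g$ to $s_i$ and insert the block $\gamma_i^n$ there. Blocks assigned to the same position are placed one after another. The resulting word is accepted and represents $gy^n$, so it is $w_{gy^n}$. It visits every state that $w_g$ visits, so $gy^n\in P$. It is longer than $w_g$ because $y\neq1$. ⋄

**Transfer Lemma (cf. [M, step 3]).** *Let $N=|M|\cdot|U|$. If $g\in P$ and $|a|,|b|\le1$, then $agby^N\in P$.*

*Proof.* Put $h=agby^N=a(gy^N)b$ and $v=w_h$. Let $\gamma$ be any one of the loops $\gamma_i$ given by the *Insertion lemma*, and write $w_{gy^N}=p\gamma^Nq$. For $0\le j\le N$, let $t_j$ be the length of $p\gamma^j$. By (1),

$$\overline v(t_j)=a\,\overline p\,\overline\gamma^{\,j}d_j\qquad\text{for some }d_j\in U.$$

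There are $N+1$ indices. So for some $j<k$ we have $d_j=d_k$, and the prefixes $v(t_j)$ and $v(t_k)$ lead to the same state $s$. Write $v(t_k)=v(t_j)\lambda$. Then $\lambda$ leads from $s$ to $s$, and since $\overline\gamma$ is central,

$$\overline\lambda=d_j^{-1}\,\overline\gamma^{\,k-j}\,d_j=\overline\gamma^{\,k-j}.$$

Thus $\lambda$ is a central loop at a state visited by $w_h$. As $k-j$ divides $N!$, it follows that $\overline\gamma^{\,N!}\in S(h)$. This holds for each $\gamma_i$, so $y^{N!}\in S(h)$. Since $y^{N!}$ is a positive power of $z$, we have $h\in P$. ⋄

The last lemma will be used to show that $P$ is nonempty. Its proof begins with the observation by which Gersten and Short showed that centralizers are rational, and continues with the usual removal of short loops from an accepted word.

**Deletion Lemma (cf. [GS, proposition 4.3]).** *There is a finite set $F\subset\mathcal ZG$ such that every $c\in\mathcal ZG$ is a product $f_0f_1\cdots f_k$, with $k\ge0$, $f_0\in F$ and $f_1,\dots,f_k\in F\cap S(c)$.*

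*Proof.* Let $c$ be central, and let $x=\overline w_c(t)$ for some $t$. For each $a\in\mathcal A$ we have $c=aca^{-1}$, so (1) with $v=w=w_c$ gives $x^{-1}ax\in U$. The family $(x^{-1}ax)_{a\in\mathcal A}$ determines conjugation by $x$, and hence determines the coset $x\mathcal ZG$. So the prefixes of $w_c$ represent at most $|U|^{|\mathcal A|}$ cosets of $\mathcal ZG$.

Put $B=|M|\cdot|U|^{|\mathcal A|}$ and $F=\{f\in\mathcal ZG : |f|\le B\}$. We use induction on the length of $w_c$. If it is at most $B$, then $c\in F$ and we are done. Otherwise two of the prefixes $w_c(0),\dots,w_c(B)$ lead to the same state and represent the same coset of $\mathcal ZG$. The subword $\gamma$ between them is a nonempty central loop, and $\overline\gamma\in F\cap S(c)$.

Deleting $\gamma$ leaves a shorter accepted word, which is $w_{c'}$ for the central element $c'=c\overline\gamma^{\,-1}$. This word visits only states visited by $w_c$, so $S(c')\subset S(c)$. Factor $c'$ by induction and append the factor $\overline\gamma$. ⋄

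We now check in turn that $L_T$ is regular, that it represents all of $G/Z$, and that its words fellow travel.

## Step 1: $L_T$ is regular

The language $L_P$ is regular, since an automaton can run $M$ while remembering the set of states visited so far.

The regularity of $L_{Py}$ follows by a standard construction (cf. [NR, lemma 1.2]). For $g\in P$, the word $w_g$ is shorter than $w_{gy}$, and by (2) the two paths stay within distance $K|y|$. Consider a nondeterministic automaton that reads a word $v$ while guessing a word $u$, one letter per step until it declares $u$ finished. It runs $M$ on $v$ and an acceptor for $L_P$ on $u$. It also stores $\overline u(t)^{-1}\overline v(t)$, and rejects if this element leaves the ball of radius $K|y|$. It accepts if $v\in L$, $u\in L_P$, and the final stored element is $y$.

This automaton is finite and accepts exactly $L_{Py}$. Hence $L_T=L_P\setminus L_{Py}$ is regular.

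## Step 2: $T$ meets each coset of $Z$ exactly once

We first show that $P$ is nonempty. By the *Deletion lemma*, for each $j\ge1$ we can write

$$z^j=e_j\prod_{f\in F}f^{\,n_f(j)},$$

where $e_j\in F$, each $n_f(j)\ge0$, and $f\in S(z^j)$ whenever $n_f(j)>0$. Every infinite sequence of nonnegative integers has an infinite nondecreasing subsequence. Since $F$ is finite, we may therefore pass to an infinite set of indices on which $e_j$ is constant and every $n_f(j)$ is nondecreasing. (This is Dickson's lemma.) For two such indices $i<j$,

$$z^{j-i}=\prod_{f\in F}f^{\,n_f(j)-n_f(i)}\in S(z^j).$$

Thus $z^j\in P$.

By the *Transfer lemma*, the nonempty set $PZ$ is closed under right multiplication by generators. Therefore $PZ=G$.

So for every $g\in G$, the set $I=\{n\in\mathbf Z\mid gy^n\in P\}$ is nonempty. By the *Insertion lemma*, $I$ is closed under $n\mapsto n+1$, and the length of $w_{gy^n}$ is strictly increasing on $I$. Lengths are nonnegative integers, so $I$ has a least element $n_0$. Then $gy^{n_0}$ is the unique element of $gZ$ lying in $T=P\setminus Py$.

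## Step 3: $L_T$ has the two-way fellow traveller property

Let $g,h\in T$ and $|a|,|b|\le1$, and suppose that $h$ and $agb$ have the same image in $G/Z$. Then $h=agby^n$ for some integer $n$. If $n>N$, the *Transfer* and *Insertion lemmas* give

$$hy^{-1}=(agby^N)\,y^{\,n-N-1}\in P,$$

contradicting $h\notin Py$. So $n\le N$. The same argument applied to $g=a^{-1}hb^{-1}y^{-n}$ gives $n\ge-N$. Now (2) yields

$$d\bigl(a\overline w_g(t),\overline w_h(t)\bigr)\le K(1+N|y|)\qquad\text{for all }t\ge0.$$

Projection to $G/Z$ does not increase distances, so the same bound holds there. Together with steps 1 and 2, this shows that $L_T$ is a biautomatic structure on $G/\langle z^m\rangle$, with unique normal forms. This proves theorem C, and with it theorem A. ⋄
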